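\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Re{{\rm Re\,}}
\def\ann{{\rm Ann}\,}
\def\sgn{{\rm sgn}}
\def\1{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{preex}{Example}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\begin{document}

\title[Residue currents of monomial ideals via convexity]
{Residue currents of monomial ideals\\ via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Wulcan's formula for the Bochner-Martinelli residue
current of a tuple of monomials whose only common zero is the origin. No toric
variety or other modification of $\C^n$ is needed. In logarithmic coordinates
the problem reduces, by dominated convergence, to an observation about convex
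functions of one real variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=(f_1,\ldots,f_m)$ be a holomorphic mapping defined near the origin in
$\C^n$. When its zero set has codimension $m$, the ideal $(f)$ is the
annihilator of the Coleff-Herrera product of the $f_j$, as was shown by
Dickenstein-Sessa,~\cite{DS}, and Passare,~\cite{P}. For a general $f$ a
substitute for this product is the Bochner-Martinelli residue current $R^f$ of
Passare, Tsikh and Yger,~\cite{PTY}. By their work and that of
Andersson,~\cite{A}, its annihilator satisfies
\[
\overline{(f)^{\min(m,n)}}\subseteq\ann R^f\subseteq (f),
\]
where the bar denotes integral closure. To locate $\ann R^f$ between these
bounds one has to compute the current. In~\cite{W}, Wulcan did this for
monomials with the origin as their only common zero. She proved that each
component of $R^f$ is a constant multiple of a product of one-variable residue
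currents, and that the Newton polyhedron tells which of the constants are
nonzero.

The proof in~\cite{W} takes place on a smooth toric variety, obtained from a
regular subdivision of the normal fan of the Newton polyhedron. The current is
computed in each chart, and the pieces are then glued and pushed forward.
Jonsson and Wulcan,~\cite{JW}, characterized the nonvanishing components for
any $f$ with an isolated zero, using log resolutions and Rees valuations. The
weighted version of the formula in~\cite{W2} is deduced from~\cite{W}
and~\cite{JW}. For $m\leq n$ monomials the top degree current was computed by
means of Mellin-Barnes integrals, in~\cite{PTY} for $m=n$ and by
Antipova,~\cite{An}, in general. L\"ark\"ang and Wulcan,~\cite{LW}, replaced
toric computations by a comparison formula for the currents of cellular
resolutions. However, $R^f$ comes from the Koszul complex, which is not a
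resolution when $m>n$.

In this paper we prove Wulcan's theorem, Theorem~\ref{main} below, by calculus
in $\R^n$. The point is that a single component of the current singles out a
single direction $\rho$, namely the normal of the hyperplane through its
exponents, so that there is no need for a fan. In the coordinates
$x_j=\log|z_j|^2$ the component is given by the integral of the derivative of
$|f|^{2\lambda}$ in the direction $\rho$ against a function that decays
exponentially in the directions orthogonal to $\rho$. One can therefore let
$\lambda\to0$ on each line parallel to $\rho$ separately, and this one limit
gives the shape of the current, the vanishing criterion and the constant. The
proof occupies Section~\ref{proof}. In Section~\ref{cont} we add that the same
setup also yields the analytic continuation in the definition of the current,
which is usually obtained from resolution of singularities.

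\section{Preliminaries and notation}\label{prel}

Throughout, $A$ is a finite subset of $\Z_+^n$, where $\Z_+=\{0,1,\ldots\}$,
and $z^A$ is the tuple of monomials $z^a$, $a\in A$. We assume that
$\{z^A=0\}=\{0\}$. This means that $0\notin A$ and that the tuple contains a
pure power $z_j^{N_j}$, $N_j\geq1$, of each variable. We put $N=\max_j N_j$ and
\[
F=|z^A|^2=\sum_{a\in A}|z^a|^2 .
\]
The \emph{Newton polyhedron} $\Gamma^+(A)$ is the convex hull of $A+\R_+^n$,
and a \emph{facet} is a face of dimension $n-1$.

We use Andersson's formalism,~\cite{A}, with the notation of~\cite{W}. Fix an
ordering of $A$, and let $e_a$, $a\in A$, be symbols that anticommute with each
other and with $1$-forms. For a nonempty subset $B=\{b_1,\ldots,b_k\}$ of $A$
let $e_B=e_{b_k}\wedge\ldots\wedge e_{b_1}$ and
$s_B=\sum_{b\in B}\bar z^be_b$, and define the $(0,k-1)$-form $\omega_B$ in
$\C^n\setminus\{0\}$ by
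\[
\frac{s_B\wedge(\dbar s_B)^{k-1}}{F^k}=\omega_B\wedge e_B .
\]
The form $\dbar F^\lambda\wedge\omega_B\wedge e_B$ is continuous in $\C^n$ when
$\Re\lambda$ is large. By definition, $R_B$ is the value at $\lambda=0$ of its
analytic continuation as a current to a half-plane $\Re\lambda>-\varepsilon$,
see~\cite{PTY,A} or Section~\ref{cont}, and the \emph{Bochner-Martinelli
residue current} is $R^{z^A}=\sum_B R_B$. For degree reasons $R_B=0$ if $k>n$.

We write $\1=(1,\ldots,1)$ and $dz=dz_n\wedge\ldots\wedge dz_1$. If all entries
of $\alpha\in\Z^n$ are positive, the product of the one-variable residue
currents $\dbar[1/z_j^{\alpha_j}]$ is given by
\begin{equation}\label{product}
\int\dbar\Big[\frac1{z_1^{\alpha_1}}\Big]\wedge\ldots\wedge
\dbar\Big[\frac1{z_n^{\alpha_n}}\Big]\wedge\varphi\,dz
=(2\pi i)^n\,\frac{\partial_z^{\alpha-\1}\varphi(0)}{(\alpha-\1)!}.
\end{equation}
Finally, $dy$ denotes Euclidean measure on a hyperplane
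$\rho^\perp\subset\R^n$. When $n=1$ this is the unit mass at $0$.

\section{Main result}

Following~\cite{W}, we call $B\subseteq A$ \emph{essential} if it consists of
$n$ points that lie in a common facet of $\Gamma^+(A)$ and
$\det B:=\det(b_1,\ldots,b_n)\neq0$. For any $B$ we let
$\alpha^B=\sum_{b\in B}b$. The following is Theorem~3.1 in~\cite{W}.

\begin{thm}[Wulcan]\label{main}
Let $z^A$ be a tuple of monomials in $\C^n$ with $\{z^A=0\}=\{0\}$, and let
$R^{z^A}=\sum_{B\subseteq A}R_B$ be its Bochner-Martinelli residue current. If
$B$ is not essential, then $R_B=0$. If $B$ is essential, then
\begin{equation}\label{formula}
R_B=C_B\;\dbar\Big[\frac1{z_1^{\alpha^B_1}}\Big]\wedge\ldots\wedge
\dbar\Big[\frac1{z_n^{\alpha^B_n}}\Big]\wedge e_B
\end{equation}
for a constant $C_B\neq0$.
\end{thm}

In particular $\ann R^{z^A}$ is the intersection of the ideals
$(z_1^{\alpha^B_1},\ldots,z_n^{\alpha^B_n})$ over all essential $B$. The proof
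gives the constant as well. If the essential set $B$ lies in the facet $\tau$,
with inner unit normal $\rho$, and $\rho\cdot a=h$ on $\tau$, then
\begin{equation}\label{constant}
C_B=(n-1)!\,\frac{\det B}{h}\int_{\rho^\perp}
\frac{e^{\alpha^B\cdot y}\,dy}
{\big(\sum_{a\in A\cap\tau}e^{a\cdot y}\big)^n}.
\end{equation}
This is a real form of the integral over a toric divisor found in~\cite{W}.

\begin{ex}
Suppose that $A\cap\tau=B$. The linear map
$y\mapsto((b_\ell-b_1)\cdot y)_{\ell=2}^n$ on $\rho^\perp$ has Jacobian
$|\det B|/h$, and so the substitution $w_\ell=e^{(b_\ell-b_1)\cdot y}$ gives
\[
C_B=\sgn(\det B)\int_{\R_+^{n-1}}
\frac{(n-1)!\,dw}{(1+w_2+\ldots+w_n)^n}=\sgn(\det B);
\]
compare~\cite[Section~4]{W2}. For $z^A=(z_1^{N_1},\ldots,z_n^{N_n})$ we get
back the Coleff-Herrera product.
\end{ex}

\section{Proof of Theorem~\ref{main}}\label{proof}

Some of the ingredients are familiar. Formula~\eqref{omega} below is a variant
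of a computation made in toric charts in~\cite{W}, and bounds of the
type~\eqref{decay} are used for Mellin transforms of rational functions
in~\cite{NP}. The combination of Taylor's formula and angular integration in
our first lemma is classical in residue theory, see for example~\cite{PT,An}.

Outside the coordinate hyperplanes we write $z_j=e^{x_j/2+i\theta_j}$. Then
$F=\sum_{a\in A}e^{a\cdot x}$ is a convex function of $x\in\R^n$, and
\begin{equation}\label{polar}
\dbar x_j=\frac{d\bar z_j}{\bar z_j},\qquad
\dbar x_j\wedge dz_j=iz_j\,dx_j\wedge d\theta_j .
\end{equation}

\begin{lma}\label{mean}
Let $\varphi$ be a test function in $\C^n$, let $\gamma\in\Z^n$, and let
$\Phi(x)$ be the mean value of $z^{-\gamma}\varphi$ with respect to $\theta$.
Then $\Phi$ is bounded. If $\gamma\in\Z^n_+$, then
$\Phi(x)=\partial_z^\gamma\varphi(0)/\gamma!+O(|z|)$.
\end{lma}

\begin{proof}
Positive powers of the $z_j$ can be absorbed in $\varphi$, so we may assume
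that $\gamma\in\Z_+^n$. With $r_j=|z_j|$ we have $\Phi=H(r)/r^\gamma$, where
\[
H(r)=\frac1{(2\pi)^n}\int_{[0,2\pi]^n}e^{-i\gamma\cdot\theta}
\varphi(r_1e^{i\theta_1},\ldots,r_ne^{i\theta_n})\,d\theta
\]
is a test function in $\R^n$. Here $\partial_{r_j}$ acts on $\varphi$ as
$e^{i\theta_j}\partial_{z_j}+e^{-i\theta_j}\partial_{\bar z_j}$. Integrating in
$\theta$, we see that $\partial_{r_j}^\ell H=0$ on $\{r_j=0\}$ for
$\ell<\gamma_j$, and that $\partial_r^\gamma H(0)=\partial_z^\gamma\varphi(0)$.
By Taylor's formula with integral remainder, applied in one variable at a time,
$\gamma!\,H(r)/r^\gamma$ is therefore the integral of $\partial_r^\gamma H$
against a probability measure on the box $\prod_j[0,r_j]$. Since
$\partial_r^\gamma H$ is bounded and Lipschitz, both statements follow.
\end{proof}

\begin{lma}\label{line}
Let $f$ be a smooth positive convex function on $\R$ and let $M,\lambda>0$.
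Then
\begin{equation}\label{variation}
\int_{\{f\leq M\}}|(f^\lambda)'|\,dt\leq2M^\lambda .
\end{equation}
Let moreover $g$ be a bounded continuous function that vanishes where $f>M$. As
$\lambda\to0^+$, the integral $\int_\R g\,(f^\lambda)'\,dt$ tends to
\begin{enumerate}
\item[(a)] $0$, if $\inf f>0$;
\item[(b)] $\lim_{t\to-\infty}g(t)$, if this limit exists and $f$ increases
from $0$ to $\infty$.
\end{enumerate}
\end{lma}

\begin{proof}
We may assume that $\{f\leq M\}$ is nonempty. It is the union of at most two
intervals on which $f$ is monotone, so the integral in~\eqref{variation} is at
most $2(M^\lambda-(\inf f)^\lambda)$. This gives~\eqref{variation} and (a).
In (b), $(f^\lambda)'dt$ is a positive measure on $\{f\leq M\}$ with total mass
$M^\lambda\to1$. For each fixed $T$ in this set, the mass of $(-\infty,T]$ is
$f(T)^\lambda$, which also tends to $1$. Thus all the mass escapes to
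$-\infty$.
\end{proof}

We turn to the theorem. Fix $B=\{b_1,\ldots,b_k\}$ with $k\leq n$. It is enough
to compute the value at $\lambda=0$ of
\[
I(\lambda)=\int\dbar F^\lambda\wedge\omega_B\wedge
\varphi\,d\bar z_{j_{k+1}}\wedge\ldots\wedge d\bar z_{j_n}\wedge dz,
\]
where $\varphi$ is a test function. Let $v_\ell=b_\ell-b_1$ for
$2\leq\ell\leq k$, let $v_\ell$ be the $j_\ell$th standard basis vector for
$k<\ell\leq n$, and put $\alpha=\alpha^B+v_{k+1}+\ldots+v_n$. In the main case
$k=n$ there are no $d\bar z_j$ in the test form, and $\alpha=\alpha^B$.

\smallskip
\emph{Step 1: Reduction to an integral over $\R^n$.}
Write $s_B=\bar z^{b_1}s'$, where
$s'=e_{b_1}+\sum_{\ell=2}^k\bar z^{v_\ell}e_{b_\ell}$. Since $s'\wedge s'=0$,
we have
$s_B\wedge(\dbar s_B)^{k-1}=\bar z^{kb_1}s'\wedge(\dbar s')^{k-1}$. Now
$\dbar s'$ is the sum of the $k-1$ terms
$\bar z^{v_\ell}\dbar(v_\ell\cdot x)\wedge e_{b_\ell}$, which commute and have
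square zero. Hence
\begin{equation}\label{omega}
\omega_B=(k-1)!\,\frac{\bar z^{\alpha^B}}{F^k}\,
\dbar(v_2\cdot x)\wedge\ldots\wedge\dbar(v_k\cdot x).
\end{equation}
Using~\eqref{polar} and $\bar z^\alpha=e^{\alpha\cdot x}z^{-\alpha}$, and
integrating in $\theta$, we get for large $\Re\lambda$
\[
I(\lambda)=(k-1)!\,(2\pi i)^n\int_{\R^n}
P\,\Phi\,\det(\nabla_xF^\lambda,v_2,\ldots,v_n)\,dx,
\]
where $\Phi$ is as in Lemma~\ref{mean} with $\gamma=\alpha-\1$, and
\begin{equation}\label{P}
P=\frac{e^{\alpha\cdot x}}{F^k}
=\prod_{\ell=1}^k\frac{e^{b_\ell\cdot x}}{F}
\prod_{\ell=k+1}^ne^{v_\ell\cdot x}.
\end{equation}
If $v_2,\ldots,v_n$ are linearly dependent, then $I\equiv0$. Otherwise they
span a hyperplane $\rho^\perp$, where we choose the unit vector $\rho$ to have
at least one positive entry, and
$\det(w,v_2,\ldots,v_n)=\kappa\,\rho\cdot w$ for all $w$, with a constant
$\kappa\neq0$. Writing $x=y+t\rho$, $y\in\rho^\perp$, we arrive at
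\begin{equation}\label{key}
I(\lambda)=(k-1)!\,(2\pi i)^n\kappa\int_{\rho^\perp}
\Big(\int_\R P\,\Phi\;\partial_tF^\lambda\,dt\Big)\,dy .
\end{equation}

\smallskip
\emph{Step 2: Domination.}
Take $M\geq1$ such that $F\leq M$ on the support of $\varphi$, so that $\Phi=0$
where $F>M$. On $\{F\leq M\}$ we have $e^{x_j}\leq M$ for all $j$. Thus all $n$
factors in~\eqref{P} are bounded there, and for $\ell>k$ the $\ell$th factor is
at most $M^2e^{-|v_\ell\cdot x|}$. For $2\leq\ell\leq k$ the product of the
first and the $\ell$th factor is at most $e^{-|v_\ell\cdot x|}$, because
$F\geq\max(e^{b_1\cdot x},e^{b_\ell\cdot x})$. Since
$v_\ell\cdot x=v_\ell\cdot y$ and $\max_\ell|v_\ell\cdot y|$ is a norm on
$\rho^\perp$, and since $\Phi$ is bounded, it follows that
\begin{equation}\label{decay}
|P\,\Phi|\leq Ce^{-c|y|}
\end{equation}
in $\R^n$, for some $C,c>0$. By~\eqref{variation} we get
\[
\int_\R|P\,\Phi\;\partial_tF^\lambda|\,dt\leq2CM^\lambda e^{-c|y|},
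\qquad\lambda>0 .
\]
As $|\partial_tF^\lambda|=|\lambda|F^{\Re\lambda-1}|\partial_tF|$ for complex
$\lambda$, the integral~\eqref{key} converges absolutely and locally uniformly
for $\Re\lambda>0$, and so it represents the analytic continuation there. Hence
$I(0)$ is the limit of~\eqref{key} as $\lambda\to0^+$, and by dominated
convergence this limit can be taken for each $y$ separately.

\smallskip
\emph{Step 3: The limit on a line.}
We apply Lemma~\ref{line} to $f(t)=F(y+t\rho)$ and $g(t)=(P\Phi)(y+t\rho)$.

\emph{Case 1: some entry of $\rho$ is $\leq0$.} This is always so if $k<n$,
since $\rho$ is then orthogonal to a standard basis vector. For each $t$ there
is a $j$ with $t\rho_j\geq0$, and therefore
\begin{equation}\label{below}
F(y+t\rho)\geq e^{N_j(y_j+t\rho_j)}\geq e^{-N|y|}.
\end{equation}
By Lemma~\ref{line}\,(a), $I(0)=0$.

\emph{Case 2: all entries of $\rho$ are positive.} Then $k=n$ and
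$h:=\min_{a\in A}\rho\cdot a>0$, so $f$ increases from $0$ to $\infty$. Let
$\tau$ be the face of $\Gamma^+(A)$ on which $\rho\cdot a=h$, and let
$h'\geq h$ be the common value of $\rho\cdot b$ for $b\in B$. Note that
$\det B=\det(b_1,v_2,\ldots,v_n)=\kappa h'\neq0$. In particular no entry of
$\alpha=\alpha^B$ vanishes, that is, $\gamma\in\Z_+^n$. As $t\to-\infty$ we
have $z\to0$, so that $\Phi\to\partial_z^\gamma\varphi(0)/\gamma!$ by
Lemma~\ref{mean}, while
\[
P=\frac{e^{n(h'-h)t}\,e^{\alpha\cdot y}}
{\big(\sum_{a\in A}e^{(\rho\cdot a-h)t}e^{a\cdot y}\big)^n}
\;\longrightarrow\;P_\infty(y):=
\begin{cases}
\dfrac{e^{\alpha\cdot y}}{\big(\sum_{a\in A\cap\tau}e^{a\cdot y}\big)^n}
&\text{if }h'=h,\\[3mm]
0&\text{if }h'>h.
\end{cases}
\]
By Lemma~\ref{line}\,(b) and Step~2,
\begin{equation}\label{limit}
I(0)=(n-1)!\,(2\pi i)^n\kappa\,
\frac{\partial_z^{\alpha-\1}\varphi(0)}{(\alpha-\1)!}
\int_{\rho^\perp}P_\infty\,dy .
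\end{equation}

To sum up, $I(0)=0$ unless we are in Case~2 with $h'=h$. In that case the face
$\tau$ contains the $n$ linearly independent points of $B$, so it is a facet
and $B$ is essential.

Conversely, let $B$ be essential. Then the $v_\ell$ are linearly independent.
The inner unit normal of the facet containing $B$ is orthogonal to them and has
nonnegative entries, so it equals $\rho$. Thus
$\rho\cdot b=\min_{a\in A}\rho\cdot a$ for $b\in B$, and this number is
positive since $B$ spans $\R^n$. It is at most $N_j\rho_j$ for each $j$, so we
are in Case~2 with $h'=h$. Comparing~\eqref{limit} with~\eqref{product} we
obtain~\eqref{formula}, with the constant~\eqref{constant}, which is nonzero
because $P_\infty>0$. This completes the proof.\qed

\section{The analytic continuation}\label{cont}

As in~\cite{W}, we have regarded the continuation of $I(\lambda)$ past
$\lambda=0$ as part of the definition of $R_B$. For completeness we show that
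it, too, can be obtained without resolution of singularities.

We keep the notation of Section~\ref{proof} and may assume that the $v_\ell$
are linearly independent. Let $G=P\Phi$. Put $G_\infty(y)=0$ in Case~1 and
$G_\infty(y)=\lim_{t\to-\infty}G(y+t\rho)$ in Case~2. We claim that there are
$L,\delta>0$, independent of $\varphi$, such that
\begin{equation}\label{rate}
|G-G_\infty|\leq Ce^{L|y|}F^\delta\quad\text{on }\{F\leq M\}.
\end{equation}
In Case~1 this follows from~\eqref{below}, since $G$ is bounded. In Case~2,
$\Phi$ differs from its limit by $O(|z|)=O(F^{1/(2N)})$. Let
$q=\sum_{a\in A\setminus\tau}e^{a\cdot x}/F$. If $h'>h$, then $P\leq q$, and if
$h'=h$, then $P=(1-q)^nP_\infty$ with $P_\infty\leq1$. Either way
$|P-P_\infty|\leq nq$. Fix $a_0\in A\cap\tau$. Each $a\in A\setminus\tau$ can
be written $(1+\delta_a)a_0+w_a$ with $\delta_a>0$ and $w_a\in\rho^\perp$, and
then $e^{a\cdot x}/F\leq e^{w_a\cdot y}F^{\delta_a}$. This
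proves~\eqref{rate}.

By~\eqref{decay} we also have $|G-G_\infty|\leq Ce^{-c|y|}$. A weighted
geometric mean of the two bounds gives
$|G-G_\infty|\leq Ce^{-c|y|/2}F^\varepsilon$ on $\{F\leq M\}$, with
$\varepsilon>0$ independent of $\varphi$. Now the double integral
in~\eqref{key} equals
\[
M^\lambda\int_{\rho^\perp}G_\infty\,dy
+\lambda\iint_{\{F\leq M\}}(G-G_\infty)\,F^{\lambda-1}\,\partial_tF\,dt\,dy,
\]
and by~\eqref{variation}, applied with the exponent $\Re\lambda+\varepsilon$,
this is holomorphic for $\Re\lambda>-\varepsilon$. For $\varphi$ supported in a
fixed compact set, the constants $C$ are controlled by finitely many
derivatives of $\varphi$, so the continuation is current-valued.

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
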